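\documentclass[leqno, 10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tra}{\operatorname{Trace}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DO's}

\begin{document}

\title{SPECTRAL ASYMMETRY, ODD CLASS OPERATORS,\\ AND THE ANTIPODAL MAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ponge's theorems on how the zeta function of an odd class elliptic \psido\
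depends on the spectral cut at integer points. The pole of the local zeta function and its jump from one
cut to another are both periods of a single holomorphic one-form, and the theorems follow by changing
the sign of $\xi$ in the integral defining this form. The only result we quote is Seeley's description
of the symbol of complex powers. We use no sectorial projections, logarithms of operators or
regularized traces.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the dependence of zeta functions on the spectral cut. Let $P$ be an elliptic
\psido\ of order $m>0$ on a closed manifold of dimension $n$. To each spectral cut
$L_\theta=\{\arg\lambda=\theta\}$ Seeley~\cite{Se} attached complex powers $P_\theta^{-s}$ and a
meromorphic function $\zeta_\theta(P;s)=\Tra P_\theta^{-s}$. Wodzicki~(\cite{Wo1}, \cite{Wo2}) measured
the spectral asymmetry of $P$ by the difference
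\begin{equation}
  \zeta_\theta(P;s)-\zeta_{\theta'}(P;s),\qquad 0\le\theta<\theta'<2\pi .
\end{equation}
Unlike the eta function of Atiyah-Patodi-Singer~\cite{APS}, it does not require $P$ to be selfadjoint.

Ponge~\cite{Po} evaluated this difference at the integers when $P$ is of odd class and $m$ and $n$ have
opposite parities. Write $\Lambda=\{\theta<\arg\lambda<\theta'\}$ and let $\Res$ be the noncommutative
residue. For $P$ of odd class, the results are as follows.\smallskip

(i) For $n$ odd and $m$ even, $\zeta_\theta(P;s)$ has no pole at any $k\in\Z$, and $\zeta_\theta(P;k)$ does
not depend on $\theta$ (Theorem~\ref{thm:even-order}).\smallskip

(ii) For $n$ even and $m$ odd, if each eigenvalue of the principal symbol lies in exactly one of the
sectors $\Lambda$ and $-\Lambda$, then
\begin{equation}
  m\lim_{s\to k}\bigl(\zeta_\theta(P;s)-\zeta_{\theta'}(P;s)\bigr)=i\pi\Res P^{-k},\qquad k\in\Z .
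\end{equation}
The two zeta functions thus agree at each integer which is not a pole
(Theorem~\ref{thm:odd-order}).\smallskip

In both cases the local zeta functions of the two cuts also agree at $s=0$. These are Theorems~5.1, 5.2
and~5.4 of~\cite{Po}; see Remark~\ref{rem:hypothesis} about the wording of the hypothesis in~(ii).

The proof in~\cite{Po} goes through the sectorial projection $\Pi_{\theta,\theta'}(P)$ of
Burak~\cite{Bu}. One shows that it is a \psido, establishes Wodzicki's operator identity
$P_\theta^{s}-P_{\theta'}^{s}=(1-e^{2i\pi s})\Pi_{\theta,\theta'}(P)P_\theta^{s}$, and computes the parity
of the symbol of $\Pi_{\theta,\theta'}(P)P^{-k}$. For~(ii) one also needs the additivity of these
projections and a criterion for them to be smoothing. The first step is delicate:
Boo{\ss}-Bavnbek, Chen, Lesch and Zhu~\cite{BCLZ} found a gap in it, which Grubb~\cite{Gr2} closed by
means of logarithms of $P$.

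Other parity arguments are close to ours. Kontsevich-Vishik~\cite{KV} and Grubb~\cite{Gr1} showed, in
the parity situation of~(i), that zeta-regularized traces of odd class operators do not depend on the
regularizing operator. Closest of all is Braverman~\cite[Lem.~2.7]{Br}, who found that $\xi\to-\xi$
relates the symbols of $P_\theta^{s}$ and $P_{\theta-m\pi}^{s}$. His lemma offers another route to (i)
and~(ii), through the formula of Okikiolu~\cite{Ok} and Paycha-Scott~\cite{PS} which expresses a
difference of regularized traces as the residue of a product with a difference of logarithms.

The proof given here introduces no operator besides $P_\theta^{-s}$, and it computes no symbol of a
product. Having fixed $k\in\Z$ and a point of the manifold, we average one term of the resolvent symbol
over the unit sphere. This gives a single-valued holomorphic one-form $\omega_k$ in the variable
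$\lambda$, the same for all cuts, with two properties.\smallskip

- The asymmetry at $s=k$ is the period of $\omega_k$ around $\Lambda$, and the residue is the sum of its
periods around $\Lambda$ and the complementary sector, up to constant factors.\smallskip

- If $P$ is of odd class, the map $\lambda\to(-1)^m\lambda$ multiplies $\omega_k$ by $(-1)^n$.\smallskip

\noindent So in case~(i) the form vanishes, and in case~(ii) its two periods are equal.

The ingredients are classical. The continuation by polar coordinates is Seeley's. The first property is
a local form of Wodzicki's asymmetry formula, obtained here by comparing two branches of the scalar
function $\lambda^{-s}$. The parity~(\ref{eq:parity}) of the resolvent symbol appears in~\cite{KV},
\cite{Po} and~\cite{Br}. Our contribution is the shortcut from these facts to the theorems, which also
gives them for the $\End\cE$-valued densities at every integer.

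Section~\ref{sec:background} states Seeley's theorem and recalls the continuation of the zeta function.
The first property is proved in Section~\ref{sec:periods}. The second one and the theorems are proved in
Section~\ref{sec:odd}.

\begin{notation}
$M$ is a closed manifold of dimension $n\ge1$, $\cE$ is a Hermitian bundle over $M$, and $P$ is a classical
elliptic \psido\ of integer order $m\ge1$ on the sections of $\cE$. In a trivializing chart its symbol is
$p\sim\sum_{j\ge0}p_{m-j}$. The ray $L_\theta=\{re^{i\theta};\ r>0\}$ is a \emph{spectral cut} if it contains
no eigenvalue of $P$ and no eigenvalue of $p_m(x,\xi)$, $\xi\ne0$. Off $\overline{L_\theta}$ we define
$\lambda_\theta^{-s}$ by taking $\arg\lambda\in(\theta-2\pi,\theta)$.
\end{notation}

\section{Background}\label{sec:background}

\subsection{Complex powers}
Let $L_\theta$ be a spectral cut. For $\Re s>0$ one sets
$P_\theta^{-s}=\frac{i}{2\pi}\int\lambda_\theta^{-s}(P-\lambda)^{-1}d\lambda$, along a keyhole contour about
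$\overline{L_\theta}$ with the nonzero spectrum on its left. The rule $P_\theta^{-s}=P^{l}P_\theta^{-s-l}$,
$l=1,2,\dots$, extends this to all $s$. We write $\Pi_0$ for the Riesz projection of $P$ at $0$, which is
smoothing and of finite rank.

Fix a trivializing chart, a cutoff function $\varphi$ supported in it, and an open set $V$ on which
$\varphi=1$. For $x\in V$ and $\xi\in\R^n$ the exact symbol of $P_\theta^{-s}$ is the matrix
\begin{equation}\label{eq:exact}
  \sigma^\theta(s;x,\xi)=e^{-ix\cdot\xi}\,P_\theta^{-s}\bigl(\varphi\, e^{i\langle\cdot,\xi\rangle}\bigr)(x).
\end{equation}
The terms $q_j(x,\xi,\lambda)$ of the resolvent symbol are defined, for $\xi\neq0$, by
\begin{equation}\label{eq:recursion}
  q_0=(p_m-\lambda)^{-1},\qquad
  q_j=-q_0\sum_{\substack{|\alpha|+h+l=j\\ l<j}}\frac1{\alpha!}\,
  \partial_\xi^\alpha p_{m-h}\,D_x^\alpha q_l\quad (j\ge1).
\end{equation}
They are rational in $\lambda$, with poles only at the eigenvalues of $p_m(x,\xi)$, and they do not involve
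$\theta$. For $j<0$ we put $q_j=0$.

\begin{theorem}[Seeley~\cite{Se}; see also {\cite[Sect.~2]{KV}}]\label{thm:Seeley}
1) For $k\in\Z$ the operator $P_\theta^{-k}$ does not depend on $\theta$; we denote it by $P^{-k}$. In
particular $P^0=1-\Pi_0$.\smallskip

2) $P_\theta^{-s}$ is a classical \psido\ of order $-ms$. Its symbol $\sigma^\theta$ is continuous and is
entire in $s$. For all $N\ge1$ and $\epsilon>0$ we have, locally uniformly in $(s,x)$,
\begin{equation}\label{eq:expansion}
  \sigma^\theta(s;x,\xi)=\sum_{0\le j<N}a_j^\theta(s;x,\xi)+O\bigl(|\xi|^{-m\Re s-N+\epsilon}\bigr),
  \qquad|\xi|\ge1 .
\end{equation}
The term $a_j^\theta$ is positively homogeneous of degree $-ms-j$ in $\xi$ and is given by
\begin{equation}\label{eq:Cauchy}
  a_j^\theta(s;x,\xi)=\frac{i}{2\pi}\int_\Gamma\lambda_\theta^{-s}q_j(x,\xi,\lambda)\,d\lambda,
\end{equation}
where $\Gamma$ is any cycle in $\C\setminus\overline{L_\theta}$ that winds once around each eigenvalue of
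$p_m(x,\xi)$.
\end{theorem}

This is often stated for invertible $P$. The general case follows by applying it to $P+c\Pi_0$ with
$c\notin\overline{L_\theta}$, whose powers differ from those of $P$ by an entire family of smoothing
operators. Note that the theorem involves one ray only, so the difficulty raised in~\cite{BCLZ} does not
concern it (cf.~\cite{Gr2}).

\subsection{Local zeta functions and the residue}
For $\Re s>n/m$ the kernel of $P_\theta^{-s}$ is continuous. Its restriction to the diagonal is an
$\End\cE$-valued density, equal on $V$ to
\[
  t_\theta(s;x)=(2\pi)^{-n}\int\sigma^\theta(s;x,\xi)\,d\xi .
\]
Subtract the first $N$ terms of~(\ref{eq:expansion}) on $\{|\xi|\ge1\}$ and integrate them in polar
coordinates. Omitting $x$ from the notation, we get
\begin{equation}\label{eq:continuation}
  t_\theta(s)=\sum_{0\le j<N}\frac{A_j^\theta(s)}{ms+j-n}
  +(2\pi)^{-n}\int\Bigl(\sigma^\theta(s;\xi)-\mathbf 1_{|\xi|\ge1}\sum_{0\le j<N}a_j^\theta(s;\xi)\Bigr)d\xi,
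\end{equation}
where $A_j^\theta(s)=(2\pi)^{-n}\int_{|\xi|=1}a_j^\theta(s;\xi)\,d^{n-1}\xi$ is entire.
By~(\ref{eq:expansion}) the last integral in~(\ref{eq:continuation}) is holomorphic for $\Re s>(n-N)/m$,
locally uniformly in $x$. Hence $t_\theta$ extends to a meromorphic function on $\C$ with values in
continuous densities. The local zeta function is $\tr t_\theta(s;x)$, and
$\zeta_\theta(P;s)=\int_M\tr t_\theta(s;x)$.

The noncommutative residue (\cite{Wo2}, \cite{Gu}) of a \psido\ $B$ of integer order is
$\Res B=\int_M\tr c_B(x)$, where $c_B(x)=(2\pi)^{-n}\int_{|\xi|=1}b_{-n}(x,\xi)\,d^{n-1}\xi$ and $b_{-n}$ is
the term of degree $-n$ in the symbol of $B$. In particular
\begin{equation}\label{eq:density}
  c_{P^{-k}}(x)=A^\theta_{n-mk}(k),\qquad k\in\Z .
\end{equation}

\section{Spectral asymmetry and periods}\label{sec:periods}

In this section $P$ need not be of odd class. Let $L_\theta$ and $L_{\theta'}$ be spectral cuts with
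$0\le\theta<\theta'<2\pi$. They bound the sectors
\[
  \Lambda=\{\theta<\arg\lambda<\theta'\},\qquad \Lambda'=\{\theta'<\arg\lambda<\theta+2\pi\}.
\]
Fix $x\in V$. The eigenvalues of the matrices $p_m(x,\xi)$, $|\xi|=1$, form a compact set
$K\subset\Lambda\cup\Lambda'$. Choose positively oriented simple closed contours $\gamma\subset\Lambda$ and
$\gamma'\subset\Lambda'$ enclosing $K\cap\Lambda$ and $K\cap\Lambda'$ respectively. For $|\xi|=1$ we may then
take $\Gamma=\gamma+\gamma'$ in~(\ref{eq:Cauchy}), for both cuts.

Given $k\in\Z$, put $\nu=n-mk$ and
\begin{equation}\label{eq:form}
  Q(\lambda)=(2\pi)^{-n}\int_{|\xi|=1}q_\nu(x,\xi,\lambda)\,d^{n-1}\xi,\qquad
  \omega_k=\frac{i}{2\pi}\lambda^{-k}Q(\lambda)\,d\lambda .
\end{equation}
Then $\omega_k$ is a matrix-valued holomorphic one-form on $\C\setminus(K\cup\{0\})$.

\begin{proposition}\label{prop:periods}
At $s=k$ the functions $t_\theta$ and $t_{\theta'}$ have at most simple poles, and
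\begin{gather}
  m\res_{s=k}t_\theta(s)=m\res_{s=k}t_{\theta'}(s)=c_{P^{-k}}(x)
  =\int_\gamma\omega_k+\int_{\gamma'}\omega_k,\label{eq:residue}\\
  m\lim_{s\to k}\bigl(t_\theta(s)-t_{\theta'}(s)\bigr)=2i\pi\int_\gamma\omega_k .\label{eq:jump}
\end{gather}
\end{proposition}

\begin{proof}
Take $N>\max(\nu,0)$ in~(\ref{eq:continuation}). The only denominator which can vanish at $s=k$ is the one
with $j=\nu$, so
\[
  t_\theta(s)=\frac{A_\nu^\theta(s)}{m(s-k)}+h_\theta(s),\qquad
  A_\nu^\theta(s)=\frac{i}{2\pi}\int_{\gamma+\gamma'}\lambda_\theta^{-s}Q(\lambda)\,d\lambda,
\]
with $h_\theta$ holomorphic near $k$. The same holds for $\theta'$. Together with~(\ref{eq:density}) this
gives~(\ref{eq:residue}).

By~(\ref{eq:continuation}) the value $h_\theta(k)$ is determined by the exact symbol $\sigma^\theta(k)$ and
its homogeneous terms $a_j^\theta(k)$, hence by the operator $P_\theta^{-k}=P^{-k}$. Thus
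$h_\theta(k)=h_{\theta'}(k)$. Moreover $\lambda_{\theta'}^{-s}=\lambda_\theta^{-s}$ on $\Lambda'$, while
$\lambda_{\theta'}^{-s}=e^{-2i\pi s}\lambda_\theta^{-s}$ on $\Lambda$. Therefore
\[
  \frac{A_\nu^\theta(s)-A_\nu^{\theta'}(s)}{s-k}
  =\frac{1-e^{-2i\pi s}}{s-k}\cdot\frac{i}{2\pi}\int_\gamma\lambda_\theta^{-s}Q(\lambda)\,d\lambda .
\]
As $s\to k$ the right-hand side tends to $2i\pi\int_\gamma\omega_k$, which proves~(\ref{eq:jump}).
\end{proof}

\section{Spectral asymmetry in the odd class}\label{sec:odd}

From now on $P$ is of \emph{odd class} in the sense of~\cite{KV}, that is,
\begin{equation}\label{eq:odd}
  p_{m-j}(x,-\xi)=(-1)^{m-j}p_{m-j}(x,\xi),\qquad j\ge0 .
\end{equation}
Let $\iota(\lambda)=(-1)^m\lambda$. The case $j=0$ of~(\ref{eq:odd}) shows that $\iota(K)=K$.

\begin{lemma}\label{lem:symmetry}
For every $k\in\Z$ we have $\iota^*\omega_k=(-1)^n\omega_k$.
\end{lemma}

\begin{proof}
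We first check by induction on $j$ that
\begin{equation}\label{eq:parity}
  q_j\bigl(x,-\xi,\iota(\lambda)\bigr)=(-1)^{m+j}q_j(x,\xi,\lambda).
\end{equation}
This is clear for $j\le0$. For $j\ge1$, the substitution $(\xi,\lambda)\to(-\xi,\iota(\lambda))$ multiplies
the factors $q_0$, $\partial_\xi^\alpha p_{m-h}$ and $D_x^\alpha q_l$ of~(\ref{eq:recursion}) by $(-1)^m$,
$(-1)^{m+h+|\alpha|}$ and $(-1)^{m+l}$. The product of these signs is $(-1)^{m+j}$.

The antipodal map preserves the measure on the sphere, so $\iota^*Q=(-1)^{m+\nu}Q$. Also
$\iota^*(\lambda^{-k}d\lambda)=(-1)^{mk+m}\lambda^{-k}d\lambda$. The lemma follows, as $\nu+mk=n$.
\end{proof}

\begin{theorem}\label{thm:even-order}
Let $n$ be odd and $m$ even, and let $k\in\Z$. Then $t_\theta(s;x)$ and $\zeta_\theta(P;s)$ are regular at
$s=k$, and their values there are the same for all spectral cuts.
\end{theorem}

\begin{proof}
Here $\iota$ is the identity, so Lemma~\ref{lem:symmetry} says that $\omega_k=0$. Apply
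Proposition~\ref{prop:periods} to any two cuts. (There is always a second one, since the spectrum of $P$ is
discrete and the rays near a cut avoid the eigenvalues of $p_m$.) It shows that $t_\theta$ and $t_{\theta'}$
are regular at $k$ and take the same value there. Now take traces and integrate over $M$.
\end{proof}

\begin{theorem}\label{thm:odd-order}
Let $n$ be even and $m$ odd. Suppose that each eigenvalue of $p_m(x,\xi)$, $(x,\xi)\in T^*M\setminus0$, lies
in exactly one of the sectors $\Lambda$ and $-\Lambda$.\smallskip

1) For all $k\in\Z$ we have
\begin{gather}
  m\lim_{s\to k}\bigl(t_\theta(s;x)-t_{\theta'}(s;x)\bigr)=i\pi\,c_{P^{-k}}(x),\label{eq:main-local}\\
  m\lim_{s\to k}\bigl(\zeta_\theta(P;s)-\zeta_{\theta'}(P;s)\bigr)=i\pi\Res P^{-k}.\label{eq:main}
\end{gather}

2) If one of the two zeta functions is regular at $k\in\Z$, then so is the other, and
$\zeta_\theta(P;k)=\zeta_{\theta'}(P;k)$.\smallskip

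3) The densities $t_\theta(s;x)$ and $t_{\theta'}(s;x)$ are regular and equal at $s=0$.
\end{theorem}

\begin{proof}
Now $\iota$ is the rotation by $\pi$. So $\iota(\gamma)$ is a positively oriented contour, and the points of
$K\cup\{0\}$ which it encloses are those of $K\cap(-\Lambda)$. By hypothesis this set is
$K\setminus\Lambda=K\cap\Lambda'$. Cauchy's theorem and Lemma~\ref{lem:symmetry} give
\[
  \int_{\gamma'}\omega_k=\int_{\iota(\gamma)}\omega_k=\int_\gamma\iota^*\omega_k=\int_\gamma\omega_k .
\]
By~(\ref{eq:residue}) each of the two periods is then $\frac12c_{P^{-k}}(x)$, and~(\ref{eq:jump})
becomes~(\ref{eq:main-local}). Integrating its trace over $M$ yields~(\ref{eq:main}).

By~(\ref{eq:residue}) both zeta functions have residue $\frac1m\Res P^{-k}$ at $k$, so 2) follows
from~(\ref{eq:main}). Finally $c_{P^0}(x)=0$ because $P^0=1-\Pi_0$, so 3) follows from~(\ref{eq:residue})
and~(\ref{eq:main-local}).
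\end{proof}

\begin{remark}\label{rem:hypothesis}
In~\cite[Thm.~5.2]{Po} the eigenvalues of $p_m$ are asked to lie in $\Lambda\cup(-\Lambda)$. The proof there
takes $\theta'\le\theta+\pi$. The two sectors are then disjoint, and this is the same as our hypothesis. For
$\theta'>\theta+\pi$ the union is all of $\C\setminus\{0\}$, and the words ``exactly one'' cannot be dropped.
Indeed, let $D$ be the Dirac operator on $\R^2/2\pi\Z^2$, and take $P=iD$, $\theta=\pi/4$ and
$\theta'=7\pi/4$. Then $K\subset\Lambda$, so by Proposition~\ref{prop:periods} the left-hand side
of~(\ref{eq:main}) at $k=2$ is $2i\pi\Res P^{-2}$, whereas $\Res P^{-2}=-4\pi\ne0$.
\end{remark}

\begin{remark}
If $p_m$ is selfadjoint, the hypothesis of Theorem~\ref{thm:odd-order} holds for all cuts with
$0<\theta<\pi<\theta'<2\pi$. This is the case used in~\cite[Sect.~6--7]{Po} for eta functions and Dirac
operators. The statement on eta functions in~\cite[Thm.~6.3]{Po} was later corrected
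in~\cite[App.~B]{LMP}; that correction does not affect the theorems above.
\end{remark}

\end{document}
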